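\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\begin{document}

\title{Division polynomials and large Mordell--Weil ranks over function fields of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\psi_n$ be the $n$th division polynomial of the elliptic curve $Y^2=X^3+1$. We prove that $y^2=x^3+\psi_{36}$ has rank at least $144$ over the complex function field of that curve. Over the same field we construct elliptic curves with non-constant $j$-invariant and rank at least $68$. To our knowledge, the largest ranks previously obtained over a base of genus at most one in characteristic zero were $76$ and $64$ respectively. We give an application to infinite families of elliptic curves over a number field.
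\end{abstract}


\section{Introduction}

In this paper we construct non-constant elliptic curves of large rank over the function field of a complex curve of genus one. By Faltings' theorem \cite{faltings}, only curves of genus zero or one can have infinitely many points over a number field. These are therefore the two kinds of base from which specialization produces infinite families of elliptic curves over a fixed number field. Both are used in practice: Elkies' family of rank at least $19$ over $\Q$ is parametrized by an elliptic curve \cite{elkies}.

How large can the rank be over such a base? In positive characteristic it is unbounded, already over the projective line \cite{ulmer}. In characteristic zero this is an open problem. Shioda's curve $y^2=x^3+t^{360}+1$ has rank $68$ over $\C(t)$ \cite{shioda92}, which is the maximum among elliptic Delsarte surfaces \cite{heijne}. This value was only recently surpassed, by a curve of rank $76$ over $\C(t)$ \cite{rank76}. For non-constant $j$-invariant, Stiller \cite{stiller} obtained rank $56$, and the recent preprint \cite{rank64} reaches $64$. These examples can be pulled back to any curve of genus one, and we know of no larger ranks over such a curve in the literature.

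For a base of genus one, we raise $76$ to $144$ (Theorem~\ref{thm:iso}) and $64$ to $68$ (Theorem~\ref{thm:noniso}). These are lower bounds. We do not decide whether the ranks are bounded, and we do not improve the records over $\C(t)$ itself.


\subsection{Curves with $j$-invariant zero}

We use the following notation.
\begin{enumerate}
\item $A$ is a complex elliptic curve in short Weierstrass form, with coordinates $X,Y$ and origin $O$.
\item $\psi_n\in\C(A)$ is the $n$th division polynomial of $A$. Its divisor is $\sum_{P\in A[n]}(P)-n^2(O)$.
\item $\phi_n=\psi_n^2\cdot(X\circ[n])$.
\item $A_0$ is the curve $Y^2=X^3+1$, and $\omega=e^{2\pi i/3}$.
\end{enumerate}

\begin{thm}
\label{thm:iso}
\begin{enumerate}
\item[1)] For every $A$, the elliptic curve $y^2=x^3+\psi_{12}$ has rank at least $72$ over $\C(A)$.
\item[2)] For $A=A_0$, the elliptic curve $y^2=x^3+\psi_{36}$ has rank at least $144$ over $\C(A_0)$.
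\end{enumerate}
\end{thm}

Let us explain where these numbers come from.
\begin{enumerate}
\item If $6\mid n$, the curve $y^2=x^3+\psi_n$ has a fiber of type $\mathrm{II}$ at each point of $A[n]$, and good reduction elsewhere. In particular it is non-constant, and its Mordell--Weil group is finitely generated by the Lang--N\'eron theorem.
\item Translations by $A[n]$ lift to the elliptic surface. The lifts commute only up to sixth roots of unity, which act by complex multiplication on the fibers. They form a Heisenberg group, as in Mumford's theory of theta groups \cite{mumford}, whose relevant irreducible representations have dimension six. So each point that we find gives six independent points over $\Z[\omega]$.
\item The first points come from two kinds of rational elliptic surfaces, $y^2=x^3+(\text{cubic})$ and $y^2=x^3+(\text{quartic})$. Each kind ends up contributing $72$ to the rank. The second kind is only available when $A$ has an automorphism of order three.
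\end{enumerate}

\begin{rmq}
\label{rmq:76}
The closest earlier work is \cite{rank76}. There a rational elliptic surface is pulled back along a Latt\`es map, and translations by torsion points are used to study the result. We claim no novelty for the use of such translations. We expect, but have not checked, that the surface of \cite{rank76} is a quotient of the one in Theorem~\ref{thm:iso},~2). Our proof does not use that paper.
\end{rmq}


\subsection{Non-constant $j$-invariant, and specialization}

If $j$ is not constant, the generic fiber has no automorphisms other than $\pm1$, and the representations of the Heisenberg group have dimension two. In exchange, the construction has a free parameter.

\begin{thm}
\label{thm:noniso}
Let $a\in\C$ satisfy $a\neq0$ and $4a^3\neq27$, and let $E_a$ be the elliptic curve over $\C(A_0)$ defined by
$$
y^2=x^3+a\phi_{12}\,x+\psi_{12}^3 .
$$
\begin{enumerate}
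\item[1)] The curve $E_a$ has non-constant $j$-invariant and rank at least $56$.
\item[2)] For infinitely many $a\in\Qbar$, the rank of $E_a$ is at least $68$.
\end{enumerate}
\end{thm}

Here we also use two standard arguments of Hodge theory. The first is that a rational isotypic part of $H^2$ containing no holomorphic form is algebraic. It underlies the computations of Shioda \cite{shioda86}, Stiller \cite{stiller} and Fastenberg \cite{fastenberg}. The second is Green's density argument for Noether--Lefschetz loci; see \cite[\S5.3.4]{voisin} and \cite{oguiso}.

\begin{cor}
\label{cor:nf}
There is a number field $K$ with the following properties.
\begin{enumerate}
\item[1)] Infinitely many $K$-isomorphism classes of elliptic curves $E/K$ satisfy $j(E)=0$ and $\rk E(K)\geq144$.
\item[2)] There are elliptic curves $E/K$ with infinitely many distinct $j$-invariants which satisfy $\Q(j(E))=K$ and $\rk E(K)\geq68$.
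\end{enumerate}
\end{cor}

\begin{rmq}
The condition $\Q(j(E))=K$ matters. Curves obtained by base change from $\Q$ can have rank proportional to $[K:\Q]$; see \cite[\S12]{ppvw}, where the specializations of Shioda's curve are also discussed.
\end{rmq}


\section{Proofs}

We use two facts from \cite{shioda90}. A complex rational elliptic surface has Mordell--Weil rank $8-\sum_v(m_v-1)$, where $m_v$ is the number of components of the fiber at $v$. Next, let $S$ be a non-constant complex elliptic surface with a section and with irreducible fibers, and let $H(S)\subset H^2(S,\Q)$ be the orthogonal complement of the zero section and a fiber. Together with the Lefschetz theorem on $(1,1)$-classes, Shioda's map gives a canonical isomorphism
\begin{equation}
\label{eq:shioda}
\mathrm{MW}(S)\otimes\Q\simeq H(S)\cap H^{1,1}(S).
\end{equation}


\subsection{Proof of Theorem~\ref{thm:iso}}
\label{sub:iso}

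The first three lemmas serve for both theorems. Write $A=\C/\Lambda$ with $X=\wp(z)$, and let $\sigma$ be the Weierstrass sigma function of $\Lambda$. It is entire, its zeros are the points of $\Lambda$, and they are simple. For $\lambda\in\Lambda$ we have
\begin{equation}
\label{eq:sigma}
\sigma(z+\lambda)=\varepsilon(\lambda)\,e^{\eta(\lambda)(z+\lambda/2)}\sigma(z),
\end{equation}
where $\eta:\Lambda\to\C$ is additive, and $\varepsilon(\lambda)$ is $1$ if $\lambda\in2\Lambda$ and $-1$ otherwise. By Legendre's relation, the formula
$$
\eta(\lambda)\lambda'-\eta(\lambda')\lambda=2\pi i\,\langle\lambda,\lambda'\rangle
$$
defines a unimodular alternating pairing on $\Lambda$. If $\xi\Lambda=\Lambda$, then $\sigma(\xi z)=\xi\sigma(z)$, $\wp(\xi z)=\xi^{-2}\wp(z)$ and $\eta(\xi\lambda)=\xi^{-1}\eta(\lambda)$. When $A=A_0$ we write $\Lambda=\Z[\omega]\,\Omega$.

Let $\M$ be the field of meromorphic functions on $\C$. Let $E/\M$ be the elliptic curve $y^2=x^3+fx+g$ in one of two cases, labelled by an integer $N$:
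$$
\begin{array}{lll}
N=6: & (f,g)=(0,\sigma), & A\text{ arbitrary};\\[2pt]
N=2: & (f,g)=(a\sigma^2\wp,\ \sigma^3), & A=A_0,\quad a\neq0,\quad 4a^3\neq27.
\end{array}
$$
In the second case
\begin{equation}
\label{eq:disc}
4f^3+27g^2=\sigma^6(4a^3\wp^3+27).
\end{equation}
Since $\wp'^2=4(\wp^3+1)$, this function has six zeros modulo $\Lambda$. They are simple, and none lies in $\frac12\Lambda$.

Let $G$ be the group of transformations
$$
(\gamma,u):\ (z,w)\longmapsto(\gamma(z),u(z)w)
$$
of $\C^2$ such that $\gamma(z)=\xi z+\lambda$ preserves the set $\Lambda$, and $u$ is an entire function without zeros satisfying $f\circ\gamma=u^4f$ and $g\circ\gamma=u^6g$. It acts on the Weierstrass fibration $\W\to\C$ of $E$ by $(z,x,y)\mapsto(\gamma(z),u^2x,u^3y)$, and hence on $E(\M)$. The elements with $\gamma=\mathrm{id}$ form a central subgroup $\mu_N$, through which we view $E(\M)$ as a $\Z[\mu_N]$-module.

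Let $\Theta\subset G$ be the subgroup lying over the translations. By \eqref{eq:sigma}, its elements are
$$
T_{\lambda,c}=\bigl(z+\lambda,\ c\,e^{\eta(\lambda)(z+\lambda/2)/N}\bigr),\qquad \lambda\in\Lambda,\quad c^N=\varepsilon(\lambda).
$$
A direct computation gives
\begin{equation}
\label{eq:law}
T_{\lambda,c}\,T_{\lambda',c'}=T_{\lambda+\lambda',\;cc'\exp(\pi i\langle\lambda,\lambda'\rangle/N)}.
\end{equation}
In particular $T_{\lambda,c}^k=T_{k\lambda,c^k}$, and
\begin{equation}
\label{eq:comm}
T_{\lambda,c}\,T_{\lambda',c'}\,T_{\lambda,c}^{-1}\,T_{\lambda',c'}^{-1}=\zeta^{\langle\lambda,\lambda'\rangle},\qquad \zeta=e^{2\pi i/N}.
\end{equation}
Each rotation $z\mapsto\xi z$ preserving $\Lambda$ has a lift $R_\xi\in G$ with constant $u$, and
\begin{equation}
\label{eq:rot}
R_\xi\, T_{\lambda,c}\,R_\xi^{-1}=T_{\xi\lambda,c}.
\end{equation}
For $N\mid n$, put $Z_n=\{T_{\lambda,1}:\lambda\in n\Lambda\}$. By \eqref{eq:law}--\eqref{eq:rot}, this is a subgroup which is central in $\Theta$, and normal of finite index in $G$.

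\begin{lem}
\label{lem:descent}
\begin{enumerate}
\item[1)] Let $\Gamma$ be a group of affine maps preserving $\Lambda$. Let $h\in\M^\times$ be such that $h^4f$ and $h^6g$ are $\Gamma$-invariant. Then $s(\gamma)=(\gamma,\,h/(h\circ\gamma))$ defines a homomorphism $s:\Gamma\to G$, and $E(\M)^{s(\Gamma)}$ is isomorphic to the group of $\M^\Gamma$-points of
$$
y^2=x^3+h^4f\,x+h^6g .
$$
\item[2)] Let $N\mid n$. Then $E(\M)^{Z_n}$ is isomorphic to the group of $\C(A)$-points of $y^2=x^3+\psi_n$ if $N=6$, and of $y^2=x^3+a\phi_nx+\psi_n^3$ if $N=2$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The function $u=h/(h\circ\gamma)$ satisfies $f\circ\gamma=u^4f$ and $g\circ\gamma=u^6g$. The divisor of $g$ is $\gamma$-invariant, so $u$ has no zeros or poles. Thus $s(\gamma)\in G$, and $s$ is clearly multiplicative. A point $(x,y)$ is fixed by $s(\gamma)$ exactly when $h^2x$ and $h^3y$ are $\gamma$-invariant.

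2) Apply 1) with $\Gamma=n\Lambda$ and $h(z)=\sigma(z/n)^{-n^2/N}$. The integer $n^2/N$ is even, so \eqref{eq:sigma} gives $s(n\lambda)=T_{n\lambda,1}$. The substitution $z\mapsto z/n$ identifies $\C(A)$ with $\M^\Gamma$. By the classical formula $\psi_n(z)=\pm\sigma(nz)/\sigma(z)^{n^2}$, it takes $\psi_n$ to $\pm\sigma h^N$ and $\phi_n$ to $\sigma^2h^{2N}\wp$. The sign is removed by $(x,y)\mapsto(-x,iy)$.
\end{proof}

We shall study the finite-dimensional representation
$$
V=E(\M)^{Z_{6N}}\otimes_{\Z[\mu_N]}\C
$$
of $G/Z_{6N}$. By Lemma~\ref{lem:descent}, the rank of $y^2=x^3+\psi_{36}$ is $2\dim V$ when $N=6$, and the rank of $E_a$ is $\dim V$ when $N=2$. We have
$$
V=\bigoplus_{\chi:\Lambda\to\mu_6}V_\chi,
$$
where $T_{N\lambda,1}$ acts on $V_\chi$ by $\chi(\lambda)$. Each $V_\chi$ is stable under $\Theta$. By \eqref{eq:rot}, its dimension depends only on the orbit of $\chi$ under the rotations preserving $\Lambda$.

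\begin{lem}
\label{lem:mult}
Let $L$ be a lattice with $N\Lambda\subset L\subset\Lambda$, and let $s:L\to\Theta$ be a homomorphism lifting the inclusion. Define $\chi:\Lambda\to\mu_N$ by $s(N\lambda)=T_{N\lambda,\chi(\lambda)^{-1}}$. Then $Z_{6N}\subset s(L)$, and
$$
\dim V_\chi=[L:N\Lambda]\cdot\dim V^{s(L)}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:law}, $\chi$ is a character, and $s(6N\lambda)=T_{6N\lambda,1}$. Moreover $V_\chi=V^{s(N\Lambda)}$. Hence $L/N\Lambda$ acts on $V_\chi$ through $s$, with invariants $V^{s(L)}$. By \eqref{eq:comm}, the element $T_{\lambda',c}$ maps these invariants isomorphically onto the eigenspace of the character $\lambda\mapsto\zeta^{\langle\lambda,\lambda'\rangle}$. Every character of $L/N\Lambda$ has this form, because the pairing is unimodular.
\end{proof}

\begin{lem}
\label{lem:two}
Let $\chi$ be any of the three characters of $\Lambda$ of order two. Then $\dim V_\chi\geq12$ if $N=6$, and $\dim V_\chi\geq8$ if $N=2$.
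\end{lem}

\begin{proof}
Choose a basis $\alpha,\beta$ of $\Lambda$ with $\chi(\beta)=-1$. Put $L=\Z N\alpha+\Z\beta$, and let $\Gamma$ be generated by $L$ and the involution $\iota(z)=\alpha-z$. The quotient $\C/\Gamma$ is a projective line, and $\C/L\to\C/\Gamma$ is a double cover with four branch points. The ramification points satisfy $2z\in\alpha+L$. As $N$ is even, they lie in $\frac12\Lambda\setminus\Lambda$. So the $N$ points of $\Lambda/L$ map to $N/2$ points, none of which is a branch point.

Choose a branch point $b$, and a coordinate $t$ on $\C/\Gamma$ with $t(b)=\infty$. Let $D\in\C[t]$ be the monic polynomial of degree $N/2$ vanishing on the image of $\Lambda$. As a function of $z$, it has simple zeros along $\Lambda$, and poles of order $N$ along one coset of $L$. Hence $D=\sigma h^N$ with $h\in\M$. Since $\wp$ is $\Gamma$-invariant, Lemma~\ref{lem:descent} applies. It gives a homomorphism $s:\Gamma\to G$ and an elliptic curve over $\C(t)$, whose rank we now compute.

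If $N=6$, the curve is $y^2=x^3+D(t)$ with $D$ a squarefree cubic. This is a rational elliptic surface with three fibers of type $\mathrm{II}$ and one of type $\mathrm{I}_0^*$. It has rank $4$.

If $N=2$, we may take $D=t$. Then $t^2\wp=q(t)$ is a polynomial of degree at most two, and the curve is $y^2=x^3+aq(t)x+t^3$. By the description of the zeros of \eqref{eq:disc}, the polynomial $4a^3q^3+27t^6$ is squarefree of degree six. So this is a rational elliptic surface with six fibers of type $\mathrm{I}_1$ and one of type $\mathrm{I}_0^*$. It also has rank $4$.

Thus $\dim V^{s(L)}$ is at least $2$ if $N=6$, and at least $4$ if $N=2$. Since $[L:N\Lambda]=N$, Lemma~\ref{lem:mult} gives the required bound for the character $\chi_b$ attached to $s$. It remains to choose $b$ so that $\chi_b=\chi$.

Conjugation by $s(\iota)$ takes $s(N\lambda)$ to $s(-N\lambda)$, and $T_{N\lambda,c}$ to $T_{-N\lambda,c}$. Hence $\chi_b^2=1$. Next, $s(\beta)=T_{\beta,c}$ with $c^N=\varepsilon(\beta)=-1$. So $s(N\beta)=T_{N\beta,-1}$, that is, $\chi_b(\beta)=-1$.

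Finally, replace $b$ by another branch point $b'$. Up to a constant, this multiplies $h$ by a square root $k_{b'}\in\M$ of $1/(t-t(b'))$. The lattice $L$ acts on $k_{b'}$ through a character $\delta_{b'}:L\to\{\pm1\}$, and $s|_L$ is multiplied by $\delta_{b'}$. The three characters $\delta_{b'}$ are non-trivial and distinct, since otherwise $\C/L$ would carry a function with a single simple pole. One of them therefore takes the value $-1$ at $N\alpha$, and for this one $\chi_{b'}(\alpha)=-\chi_b(\alpha)$. So $\chi$ is $\chi_b$ or $\chi_{b'}$.
\end{proof}

\begin{lem}
\label{lem:three}
Assume that $N=6$ and $A=A_0$. Then $\dim V_\chi\geq18$ for two characters $\chi$ of order three.
\end{lem}

\begin{proof}
Put $L=2\sqrt{-3}\,\Lambda$, so that $[\Lambda:L]=12$ and $[L:6\Lambda]=3$. Let $\Gamma$ be generated by $L$ and the map $r(z)=\omega z+\Omega$, of order three. Then $\C/L\to\C/\Gamma$ is a cyclic triple cover of a projective line. Its ramification points satisfy $(1-\omega)z\in\Omega+L$. They are not in $\Lambda$, because $L\subset(1-\omega)\Lambda$ and $\Omega\notin(1-\omega)\Lambda$. So $\Lambda$ maps to four points, none of which is a branch point.

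Choose a coordinate $t$ on $\C/\Gamma$ for which $\infty$ is a branch point, and let $D\in\C[t]$ be the monic quartic vanishing at these four points. As a function of $z$, it has simple zeros along $\Lambda$ and poles of order $12$. Hence $D=\sigma h^6$ with $h\in\M$. Let $s:\Gamma\to G$ be given by Lemma~\ref{lem:descent}. The surface $y^2=x^3+D(t)$ is rational, with four fibers of type $\mathrm{II}$ and one of type $\mathrm{IV}$, so it has rank $6$. Therefore $U=V^{s(\Gamma)}$ has dimension $3$.

We claim that $\dim V^{s(L)}\geq6$. Note that $\langle\xi\lambda,\xi\lambda'\rangle=|\xi|^2\langle\lambda,\lambda'\rangle$ for $\xi\in\Z[\omega]$. Let $T\in\Theta$ lie over $\lambda_0=\sqrt{-3}\,\Omega$. Since $\langle\lambda_0,L\rangle\subset6\Z$, the element $T$ commutes with $s(L)$. So $U$ and $TU$ are both contained in $V^{s(L)}$.

Let $v\in U\cap TU$. Then $v$ is fixed by $s(r)$ and by $Ts(r)T^{-1}$. It is thus fixed by $T'=Ts(r)T^{-1}s(r)^{-1}$, which lies over the translation by $\lambda_1=(1-\omega)\lambda_0$. It is also fixed by $s(r)T's(r)^{-1}$, which lies over $\omega\lambda_1$. By \eqref{eq:comm}, the commutator of these two elements is
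$$
\zeta^{\langle\lambda_1,\omega\lambda_1\rangle}=\zeta^{\pm9}=-1.
$$
Hence $v=0$, which proves the claim. Lemma~\ref{lem:mult} now gives $\dim V_\chi\geq18$ for the character $\chi$ attached to $s$.

To find the order of $\chi$, write $s(\lambda)=T_{\lambda,c(\lambda)}$ for $\lambda\in L$. Since $\langle L,L\rangle\subset12\Z$, formula \eqref{eq:law} shows that $c$ is a character of $L$. We have $s(r)=T_{\Omega,d}R_\omega$ for some $d$, and $s(r)s(\lambda)s(r)^{-1}=s(\omega\lambda)$. By \eqref{eq:comm} and \eqref{eq:rot}, this says that
$$
c\bigl((\omega-1)\lambda\bigr)=\zeta^{\langle\Omega,\omega\lambda\rangle}\qquad(\lambda\in L).
$$
Now $(\omega-1)L=6\Lambda$. Also $\langle\Omega,L\rangle=2\Z$, because $2(1-\omega)\Omega\in L\subset2\Lambda$. Thus $c(6\Lambda)=\mu_3$, and $\chi$ has order three. Finally $R_{-1}$ maps $V_\chi$ onto $V_{\chi^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
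Take $N=6$. The invariants of $Z_{12}$ in $V$ are the sum of the $V_\chi$ with $\chi^2=1$. By Lemmas~\ref{lem:descent} and~\ref{lem:two}, the rank of $y^2=x^3+\psi_{12}$ is at least $2\cdot3\cdot12=72$. For $A=A_0$, Lemmas~\ref{lem:two} and~\ref{lem:three} give
$$
\dim V\geq3\cdot12+2\cdot18=72,
$$
so the rank of $y^2=x^3+\psi_{36}$ is at least $144$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:noniso}}
\label{sub:noniso}

From now on $N=2$ and $A=A_0$. Let $L\subset\Lambda$ be a sublattice, lifted to a subgroup of $\Theta$. The quotient of $\W$ by this subgroup is a projective Weierstrass fibration over $\C/L$. By \eqref{eq:disc}, it is a smooth surface whose singular fibers are $6[\Lambda:L]$ fibers of type $\mathrm{I}_1$. So \eqref{eq:shioda} applies to it.

Let $S$ be such a surface, and let $\varphi$ be an automorphism of $S$ induced by an element of $G$. Write $t_\varphi$ for the trace of $\varphi$ on $H^1(\C/L,\Q)=H^1(S,\Q)$, and $e$ for the topological Euler characteristic. The Lefschetz fixed point formula reads
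\begin{equation}
\label{eq:lef}
\tr(\varphi\mid H(S))=e(S^\varphi)-4+2t_\varphi .
\end{equation}
In particular $\dim H(S)=6[\Lambda:L]$, and the trace is zero if $\varphi$ induces a non-trivial translation of $\C/L$.

\begin{lem}
\label{lem:hodge}
The sum of the spaces $V_\chi$ with $\chi^3=1$ has dimension at least $32$.
\end{lem}

\begin{proof}
Put $L=2\sqrt{-3}\,\Lambda$, $Z_L=\{T_{\lambda,1}:\lambda\in L\}$ and $S=\W/Z_L$. Then $\mathrm{MW}(S)\otimes\C=V^{Z_L}$ is the sum of the three $V_\chi$ with $\chi$ trivial on $\sqrt{-3}\,\Lambda$. So it suffices to prove that $S$ has rank at least $32$.

The functions $f$ and $g$ are invariant under $z\mapsto\omega z$, so $R=(\omega z,1)$ is an element of $G$ of order three. Let $C$ be the class of $T_{2\Omega,1}$. It generates $Z_2/Z_L\simeq\Z/3\Z$ and commutes with $R$. The group $\Theta/Z_2$ is the quaternion group of order eight, since $T_{\lambda,c}^2=T_{2\lambda,-1}$ for $\lambda\notin2\Lambda$, and $R$ acts on it non-trivially. Hence
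$$
\langle\Theta,R\rangle/Z_L\simeq\SL_2(\F_3)\times\langle C\rangle .
$$
The element $-1\in\mu_2$ is inversion on the fibers, and acts as $-1$ on $H(S)$. The irreducible representations with this property are nine representations $\rho_{k,l}$ of dimension two, with $k,l\in\Z/3\Z$. On $\rho_{k,l}$, the element $R$ has eigenvalues $\omega^{k+1},\omega^{k+2}$, and $C$ acts by $\omega^l$. Let $m_{k,l}$ be the multiplicity of $\rho_{k,l}$ in $H(S)\otimes\C$.

We first compute these multiplicities. We have $\dim H(S)=72$, and $C^{\pm1}$ has trace zero. So $\sum_km_{k,l}=12$ for each $l$.

The fixed points of $R$ on $\C/L$ are the three points of $2\Lambda/L$. The fiber at $0$ is fixed pointwise, and so are its two translates by $C$. Thus $e(S^R)=0$, and by \eqref{eq:lef} the trace of $R$ is $-6$.

Each of $RC^{\pm1}$ fixes three points $z_0$ of $\C/L$. They satisfy $\omega z_0\equiv z_0\not\equiv0\pmod\Lambda$. The two classes modulo $\Lambda$ with this property are zeros of $\wp$, because $\wp(\omega z)=\omega\wp(z)$, and so they are simple zeros of $f$. The relation $f\circ\gamma=u^4f$ then gives $u(z_0)^4=\omega$. So $RC^{\pm1}$ acts on the smooth fiber at $z_0$ as a group automorphism of order three, with three fixed points. Hence $e(S^{RC^{\pm1}})=9$, and the trace of $RC^{\pm1}$ is $3$.

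The trace of $RC^n$ on $\rho_{k,l}$ is $-\omega^{k+ln}$. Putting $M_l=\sum_km_{k,l}\omega^k$, we find that $\sum_lM_l\omega^{ln}$ equals $6,-3,-3$ for $n=0,1,2$. Therefore $M_0=0$ and $M_1=M_2=3$, and the multiplicities are:
\begin{center}
\begin{tabular}{r|ccc}
$m_{k,l}$ & $k=0$ & $k=1$ & $k=2$\\
\hline
$l=0$ & $4$ & $4$ & $4$\\
$l=1$ & $6$ & $3$ & $3$\\
$l=2$ & $6$ & $3$ & $3$\\
\end{tabular}
\end{center}

We now locate the holomorphic forms. They are the $Z_L$-invariant forms $\theta(z)\,dz\wedge dx/y$ with $\theta$ entire. By \eqref{eq:sigma}, the form with $\theta=\sigma(z/2)^2$ is $Z_2$-invariant. So an eigenspace of $C$ consists of the forms with $\theta=\sigma(z/2)^2F(z)$, where $F\in\M$ has at most double poles along $2\Lambda$, has no other poles, and transforms under $2\Lambda$ by a given character of $2\Lambda/L$. By Riemann--Roch, each eigenspace has dimension two. The eigenvalues of $R^*$ on it are the numbers $\omega^{\nu+1}$, where $\nu$ runs through the two orders of vanishing at $0$ of its non-zero elements $\theta$.

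For the trivial character, the functions $F$ are spanned by $1$ and $\wp(z/2)$. The orders are $2$ and $0$, so $1$ is an eigenvalue of $R$. This eigenspace is thus some $\rho_{k,0}$ with $k\neq0$.

For a non-trivial character, a non-zero $F$ cannot be holomorphic, since it would be bounded and hence constant. The orders are therefore $0$ and $1$, and the eigenvalues are $\omega,\omega^2$. So these two eigenspaces are $\rho_{0,1}$ and $\rho_{0,2}$.

It follows that none of
$$
\rho_{0,0},\quad\rho_{1,1},\quad\rho_{1,2},\quad\rho_{2,1},\quad\rho_{2,2}
$$
occurs in $H^{2,0}(S)$. This set of representations is stable under Galois conjugation. The sum of their isotypic components is therefore a sub-Hodge structure of $H(S)$ defined over $\Q$, and it is of type $(1,1)$. Its dimension is $2(4+4\cdot3)=32$, and we conclude by \eqref{eq:shioda}.
\end{proof}

\begin{lem}
\label{lem:NL}
For infinitely many $a\in\C$, the sum of the spaces $V_\chi$ with $\chi$ of order six has dimension at least $12$.
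\end{lem}

\begin{proof}
Take $\alpha,\beta,L,\iota,h,s$ as in the proof of Lemma~\ref{lem:two}, with $N=2$. None of them depends on $a$. Put $L'=\Z\,2\alpha+\Z\,3\beta$ and $S_a=\W/s(L')$. Note that $Z_{12}\subset s(L')$. The elements $s(\beta)$ and $s(\iota)$ generate an action of the symmetric group $\mathfrak{S}_3$ on $S_a$. Let $W_a\subset H(S_a)$ be the space of $s(\iota)$-invariants in the isotypic component of the two-dimensional irreducible representation. This is a rational sub-Hodge structure, polarized by the intersection form. Since $\dim H(S_a)=36$ and $s(\beta)$ has trace zero, $\dim W_a=12$.

The function $h$ has no zeros, and has simple poles along one coset of $L$. The holomorphic $2$-forms on $S_a$ are therefore the forms $h^{-1}F\,dz\wedge dx/y$, where $F$ is a function on $\C/L'$ with at most simple poles at the three points of this coset. On this three-dimensional space, $s(\beta)$ has eigenvalues $1,\omega,\omega^2$, as one sees by taking residues. Hence $W_a$ has Hodge numbers $(1,10,1)$.

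We claim that $W_a$ contains a non-zero rational class of type $(1,1)$ for infinitely many $a$. Choose $a_0$ with $4a_0^3=27$. For $a=a_0$, the function \eqref{eq:disc} has double zeros along $\frac12\Lambda\setminus\Lambda$, where $f$ does not vanish. So the Weierstrass fibration $S_{a_0}$ has $18$ ordinary double points, permuted freely by $s(\beta)$. Put $a=a_0+\tau^2$, with $\tau$ in a small disc. By Atiyah \cite{atiyah}, the family over this disc has a simultaneous resolution. The second cohomology groups of its fibers are then identified with each other, and the $W_a$ become a fixed subspace $W$. By continuity, $W$ is a sub-Hodge structure for $\tau=0$ too. Let $\vartheta_\tau\in W\otimes\C$ be a generator of its $(2,0)$-part, depending holomorphically on $\tau$.

The $18$ vanishing cycles are linearly independent, and orthogonal to the zero section and to a fiber. The group $\mathfrak{S}_3$ permutes them up to sign, and $s(\beta)$ has trace zero on their span. This span therefore contains the two-dimensional representation, and so contains a non-zero rational vector $w_0\in W$. For $\tau=0$ the vanishing cycles are, up to sign, the classes of the exceptional curves. Hence $w_0\cdot\vartheta_0=0$.

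If the line $\C\vartheta_\tau$ is constant, then $w_0$ has type $(1,1)$ for every $\tau$, and the claim holds. Otherwise the derivative $\vartheta'_{\tau_1}$ is not proportional to $\vartheta_{\tau_1}$, for all $\tau_1$ outside a discrete set. It is orthogonal to $\vartheta_{\tau_1}$, so its $(1,1)$-component is non-zero. Thus there is a real vector $w$ with $w\cdot\vartheta_{\tau_1}=0$ and $w\cdot\vartheta'_{\tau_1}\neq0$. By Rouch\'e's theorem, for every rational $w'\in W$ close enough to $w$, the function $w'\cdot\vartheta_\tau$ vanishes at some $\tau$ close to $\tau_1$. There $w'$ has type $(1,1)$. Such values of $\tau$ are therefore dense, and the claim holds in this case as well.

Let $a$ be as in the claim. By \eqref{eq:shioda}, there is a non-zero $v\in V^{s(L')}$ with $s(\beta)v=\omega v$. Since $T_{2\beta,1}=-s(\beta)^2$ and $T_{2\alpha,1}=\pm s(2\alpha)$, the vector $v$ lies in some $V_\chi$ with $\chi(\beta)=-\omega^2$. So $\chi$ has order six. By \eqref{eq:comm}, two elements of $\Theta$ anticommute on $V_\chi$, whence $\dim V_\chi\geq2$. A character fixed by some $\xi\in\mu_6\setminus\{1\}$ is trivial on $(\xi-1)\Lambda$, and so has order at most three. The orbit of $\chi$ under $\mu_6$ thus has six elements, and the lemma follows.
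\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noniso}]
The $j$-invariant of $E_a$ is the composite of $[12]$ with the function $6912a^3X^3/(4a^3X^3+27)$, so it is not constant. By Lemmas~\ref{lem:two} and~\ref{lem:hodge}, the rank is at least $3\cdot8+32=56$. By Lemma~\ref{lem:NL}, it is at least $68$ for infinitely many $a\in\C$.

If all these values of $a$ are algebraic, we are done. Otherwise, take a transcendental one. The corresponding elliptic surface and $68$ independent sections spread out to a smooth family over the spectrum of a finitely generated $\Qbar[a]$-subalgebra of $\C$. Intersection numbers are constant in this family. After shrinking it, all the elliptic surfaces have irreducible fibers, so the matrix of the height pairing is constant too. The sections thus remain independent at every $\Qbar$-point, and these points give infinitely many algebraic values of $a$.
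\end{proof}


\subsection{Proof of Corollary~\ref{cor:nf}}

Fix $a\in\Qbar$ as in Theorem~\ref{thm:noniso},~2). The curves $y^2=x^3+\psi_{36}$ and $E_a$ are non-constant and defined over $\Qbar(A_0)$, so their points over $\C(A_0)$ are already defined over $\Qbar(A_0)$. Choose a finite Galois extension $K_0$ of $\Q$ containing $\omega$ and $a$, over which all these points are defined, and such that $A_0(K_0)$ contains a point $P_0$ of infinite order.

Let $\ell>3$ be a prime which splits completely in $K_0$. There are infinitely many $x_1\in K_0$ such that $x_1^3+1$ has valuation one at one prime above $\ell$ and valuation zero at the others. Only finitely many torsion points of $A_0$ have degree at most two over $K_0$. So we may choose $x_1$ such that $P_1=(x_1,\sqrt{x_1^3+1})$ has infinite order. Put $K=K_0(P_1)$ and $P=P_0+P_1$.

Let $\kappa:K\to\Qbar$ be an embedding other than the inclusion. We claim that $P$ and $\kappa P$ are independent over $\End(A_0)$. The group $\Gal(\Qbar/K_0)$ fixes $P_0$ and $\kappa P_0$, and acts on $P_1$ and $\kappa P_1$ through non-trivial quadratic characters. If $\kappa$ is non-trivial on $K_0$, these two characters are ramified at different primes above $\ell$, and the claim follows. If $\kappa$ is trivial on $K_0$, then $\kappa P=P_0-P_1$, and the claim follows from the independence of $P_0$ and $P_1$.

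Silverman's theorem \cite{silverman} states that, for a non-constant elliptic curve over the function field of a curve over a number field, specialization is injective at all but finitely many rational points of the base. Hence, for all but finitely many $m\in\Z$, our two curves specialize at $mP$ to elliptic curves over $K$ of ranks at least $144$ and $68$.

1) For each $c\in K^\times$, the curve $w^6=c\,\psi_{36}$ is a ramified cover of $A_0$, so it has genus at least two. By Faltings' theorem \cite{faltings} it has finitely many $K$-points. The values $\psi_{36}(mP)$ therefore lie in infinitely many classes modulo sixth powers, and give infinitely many $K$-isomorphism classes.

2) Let $J\in K(A_0)$ be the $j$-invariant of $E_a$. It is not constant, so it takes infinitely many values at the points $mP$. If $\Q(J(mP))\neq K$, then some $\kappa$ as above fixes $J(mP)$. In that case $m(P,\kappa P)$ lies on the curve in $A_0\times A_0$ defined by $J(Q)=J^\kappa(Q')$. Suppose this happens for infinitely many $m$, with the same $\kappa$. By Faltings' theorem, infinitely many of these points lie on a component of geometric genus one, which is a translate of an elliptic subgroup. Then $P$ and $\kappa P$ are dependent over $\End(A_0)$, contrary to the claim. So $\Q(J(mP))=K$ for all but finitely many $m$. \qed


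\end{document}
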